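\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Pac}{P_{\mathrm{ac}}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\title[Wave operators on the line under sharp decay]{$L^p$-boundedness of wave operators for higher-order Schr\"odinger operators on the line under sharp decay}
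\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=(-\Delta)^m+V$ on $\R$, where $m\ge2$ and $V$ is real and integrable. We prove that the wave operators and their adjoints are bounded on $L^p$ for all $1<p<\infty$, also with even $A_p$ weights, whenever $V=o(|x|^{-2m})$ or $\jb x^{2m-1}V\in L^1$. There is no spectral assumption: embedded eigenvalues and zero resonances of every kind are allowed. The decay is optimal, since for each $p\ne2$ the conclusion fails for some smooth $V=O(|x|^{-2m})$. Under the moment condition we obtain weak type $(1,1)$ bounds for both operators. With one more logarithm we give necessary and sufficient conditions for boundedness on $L^1$, on $L^\infty$, and from $L^\infty$ to $\BMO$. In particular, there are nonzero potentials for which the wave operators of $\Delta^2+V$ are bounded on $L^p$ for all $1\le p\le\infty$.
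\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Fix an integer $m\ge2$ and write $n=2m$ and $D=-i\,d/dx$. For real $V\in L^1(\R)$, let $H=D^n+V$ be defined as a form sum. The case $m=2$ is the bi-Schr\"odinger operator $\Delta^2+V$. The resolvents of $H$ and $D^n$ differ by a trace class operator, so the wave operators
\[
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itD^n}
\]
exist and are complete \cite{RS}. They satisfy
\begin{equation}\label{intertwine}
f(H)\Pac=W_\pm f(D^n)W_\pm^*,
\end{equation}
where $\Pac$ projects onto the absolutely continuous subspace of $H$. Thus $L^p$ bounds for $W_\pm$ and $W_\pm^*$ carry estimates for Fourier multipliers over to functions of $H$.

For $m=2$, Mizutani--Wan--Yao \cite{MWY} proved such bounds for $1<p<\infty$, together with weighted and endpoint versions. They assume $|V|\lesssim\jb x^{-\mu}$ with $\mu>15$, $21$ or $29$, according as zero is regular, a resonance of the first kind, or a resonance of the second kind. Cheng--Soffer--Wu--Yao \cite{CSWY} obtained the unweighted bounds for every $m\ge2$. On the line their condition is $\mu>4m+4\mathbf k+3$, where $0\le\mathbf k\le m$ is the type of the resonance. For $m=2$ this means $\mu>11$, $15$ or $19$, which to our knowledge is the best earlier result. Both papers assume that $H$ has no positive eigenvalue. Such eigenvalues do occur, even for Schwartz potentials \cite{MWY}.

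We show that the correct threshold is $\mu=2m$, for every type of resonance, and that the assumption on eigenvalues can be dropped.

\subsection{Main results}
We measure the decay of $V$ by the scale invariant quantity
\[
\kappa(V)=\limsup_{R\to\infty}R^{n-1}\int_{|x|>R}|V(x)|\,dx .
\]
It vanishes if $V=o(|x|^{-n})$, and also if $\jb x^{n-1}V\in L^1$. Let $\tau f(x)=f(-x)$, let $A_p$ be the Muckenhoupt class, and consider the inequalities
\begin{align}
\|Tf\|_{L^p(w)}&\le C(w)\big(\|f\|_{L^p(w)}+\|\tau f\|_{L^p(w)}\big),&&w\in A_p,\ 1<p<\infty,\label{strong}\\
\|Tf\|_{L^{1,\infty}(w)}&\le C(w)\big(\|f\|_{L^1(w)}+\|\tau f\|_{L^1(w)}\big),&&w\in A_1.\label{weak}
\end{align}
For even $w$, in particular for $w=1$, these are the usual strong and weak type bounds. We write $\B(X,Y)$ for the bounded operators from $X$ to $Y$, and $\mathcal H^1$ for the Hardy space.

\begin{theorem}\label{thm1}
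Let $m\ge2$ and let $V\in L^1(\R)$ be real.
\begin{enumerate}
\item If $\kappa(V)=0$, then $W_\pm,W_\pm^*\in\B(L^p)$ for all $1<p<\infty$, and they satisfy \eqref{strong}. Moreover, $W_\pm$ satisfy \eqref{weak}, $W_\pm\in\B(\mathcal H^1,L^1)$ and $W_\pm^*\in\B(L^\infty,\BMO)$.
\item If $\jb x^{n-1}V\in L^1$, then $W_\pm$ and $W_\pm^*$ satisfy both \eqref{strong} and \eqref{weak}, with
\[
C(w)\lesssim[w]_{A_p}^{\max\{1,1/(p-1)\}}\quad\text{and}\quad C(w)\lesssim[w]_{A_1}(1+\log[w]_{A_1}),
\]
respectively.
\item There is $c_m>0$ such that, if $2\le q<\infty$ and $\kappa(V)<c_m/q$, then $W_\pm\in\B(L^p)$ for $1<p\le q$, and $W_\pm\in\B(L^1,L^{1,\infty})\cap\B(\mathcal H^1,L^1)$.
\end{enumerate}
\end{theorem}

The next theorem shows that $o(|x|^{-n})$ cannot be replaced by $O(|x|^{-n})$ for any $p\neq2$, and that the order $1/q$ in (3) is optimal. It also shows that $\kappa(V)=0$ is not enough for the weak type bound of $W_\pm^*$.

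\begin{theorem}\label{thm2}
Let $m\ge2$.
\begin{enumerate}
\item For each $2<q<\infty$ there is a real $V\in C^\infty(\R)$ with $|V|\lesssim\jb x^{-n}$ such that $W_\pm\notin\B(L^q)$ and $W_\pm^*\notin\B(L^{q'})$. For large $q$ one can take $|V|\le C_mq^{-1}\jb x^{-n}$.
\item There is a real $V\in C^\infty(\R)$ with $|V|\lesssim\jb x^{-n}/\log(2+|x|)$ such that $W_\pm^*\notin\B(L^1,L^{1,\infty})$.
\end{enumerate}
\end{theorem}

The remaining endpoint bounds depend on the solutions of $Hu=0$. The letters $\sigma,\nu$ always denote signs, and $\sigma=\sgn x$ in formulas for a function of $x$. Put $\Omega=\{e^{i\pi l/m}:0\le l<m\}$.

\begin{definition}\label{defL}
Let $\jb x^{n-1}V\in L^1$. For $0\le j<n$ set
\[
L_j=\Big\{\Big(\lim_{x\to+\infty}\frac{u(x)}{x^j},\lim_{x\to-\infty}\frac{u(x)}{x^j}\Big):\ Hu=0,\ u=O(\jb x^j)\Big\}\subset\C^2 .
\]
Let $\Psi^\nu$ be the unique function of the form
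\[
\Psi^\nu(x)=e^{i\nu x}+\sum_{\omega\in\Omega}c_\omega^{\sigma\nu}e^{i\omega|x|},\qquad x\ne0,
\]
such that $(\partial_x^j\Psi^\nu(0+),\partial_x^j\Psi^\nu(0-))\in L_j$ for $0\le j<n$.
\end{definition}

Lemmas \ref{model} and \ref{zero} below show that these objects are well defined. The coefficients $c_\omega^{\sigma\nu}$ are found from the spaces $L_j$ by solving a finite linear system.

\begin{theorem}\label{thm3}
Let $m\ge2$, and let $V$ be real with $\jb x^{n-1}\log(2+|x|)V\in L^1$. Consider the following conditions, each imposed for both signs $\sigma$:
\begin{gather*}
(\mathrm S)\quad c_1^{\sigma+}=c_1^{\sigma-}=0,\\
(\mathrm C_1)\quad \sum_{\omega\in\Omega}\omega^{-1}(c_\omega^{\sigma+}+c_\omega^{\sigma-})=0,\qquad
(\mathrm C_\infty)\quad \sum_{\omega\in\Omega}(c_\omega^{\sigma+}-c_\omega^{\sigma-})=0.
\end{gather*}
\begin{enumerate}
\item $W_\pm\in\B(L^1)$ if and only if $(\mathrm S)$ and $(\mathrm C_1)$ hold.
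\item $W_\pm\in\B(L^\infty)$ if and only if $(\mathrm S)$ and $(\mathrm C_\infty)$ hold.
\item $W_\pm\in\B(L^\infty,\BMO)$ if and only if $(\mathrm C_\infty)$ holds.
\end{enumerate}
\end{theorem}

Duality gives the corresponding statements for $W_\pm^*$. For the bi-Schr\"odinger operator the conditions can be solved explicitly. Let $\ell_\pm=\C(1,\pm1)$.

\begin{theorem}\label{thm4}
Let $m=2$, and let $V$ be real with $\jb x^3\log(2+|x|)V\in L^1$.
\begin{enumerate}
\item Each of $W_\pm\in\B(L^1)$ and $W_\pm\in\B(L^\infty)$ is equivalent to $L_0=L_1=\ell_+$. This case occurs for some nonzero $V\in C_0^\infty(\R)$.
\item $W_\pm\in\B(L^\infty,\BMO)$ if and only if either $L_0=\{0\}$, or $L_0=\ell_+$ and $L_1$ is one of $\{0\},\ell_+,\ell_-$.
\end{enumerate}
\end{theorem}

\subsection{Further remarks and applications}
For $m=2$, zero is regular in the sense of \cite{MWY} when $L_0=L_1=\{0\}$. It is a resonance of the first kind when $L_0=\{0\}\ne L_1$, and of the second kind when $L_0\ne\{0\}$. Hence Theorems \ref{thm1} and \ref{thm4} give every conclusion of the main theorem of \cite{MWY} for $\mu>4$. The weak type bound was proved there for compactly supported $V$, and its weighted form in the regular case under a finite rank hypothesis. These restrictions are removed.

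By \eqref{intertwine} and the estimates for $D^n$, the condition $\kappa(V)=0$ implies
\[
\|e^{-itH}\Pac\|_{L^p\to L^{p'}}\lesssim|t|^{-\frac1n(\frac1p-\frac1{p'})},\qquad1<p\le2.
\]
It also implies $f(H)\Pac\in\B(L^p)$ for $1<p<\infty$ and every Mikhlin multiplier $f$.

We do not decide whether the logarithm in Theorem \ref{thm3} is necessary. Nor do we decide whether $W_\pm$ alone remain bounded for $p<2$ when $\kappa(V)$ is large. The proof uses $n-1>5/2$ and so does not cover $m=1$.

\subsection{Related background}
The $L^p$ theory of wave operators began with Yajima \cite{Yajima}. For $-\Delta+V$ on the line, see Weder \cite{Weder}, Galtbayar--Yajima \cite{GY} and D'Ancona--Fanelli \cite{DF}. Weder found the resonant case in which the $L^1$ and $L^\infty$ bounds hold. Huang--Yao \cite{HY} recently proved their failure in the other cases, for rapidly decaying or compactly supported $V$. Theorem \ref{thm4} is the fourth-order counterpart of these two results.

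For $m\ge2$ in higher dimensions we refer to \cite{GG,EG,EGG,CSWY,CSWY2}, and for fourth-order scattering in one dimension to Yafaev \cite{Yafaev}. A range of $p$ that depends on the size of a critical potential also appears for the inverse-square potential in Miao--Su--Zheng \cite{MSZ}.

\subsection{Outline of the proof}
We estimate generalized eigenfunctions one dyadic scale at a time, and use no resolvent expansion at zero. At frequency $\lambda\ll1$ the potential is a small perturbation in the region $|x|\ge1/\lambda$. The region $|x|\le1/\lambda$ acts as a boundary condition. As $\lambda\to0$ this condition need not converge, but it stays close to the compact set of dilation invariant self-adjoint point interactions. A virial identity shows that the scattering problem is uniquely solvable for each of these. Compactness then gives uniform bounds, with no case distinction between resonances.

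Several ingredients come from earlier work. The link between zero resonances and point interactions is well known for $m=1$; see \cite{Golovaty} and its references. Lemma \ref{perron} is a variant of Perron's theorem on almost constant systems. At an embedded eigenvalue we add the eigenprojection to $H$, a device used by Agmon--Herbst--Skibsted \cite{AHS}. The reduction to Calder\'on--Zygmund operators by reflections and half-line cutoffs follows \cite{MWY}. As in \cite{EGG,CSWY}, our counterexamples contradict an estimate that \eqref{intertwine} would transfer from $D^n$ to $H$.

\subsection{Organization and notation}
Sections \ref{prelim}--\ref{high} prove Theorem \ref{thm1}. Section \ref{counter} proves Theorem \ref{thm2}, and Section \ref{endpoint} proves Theorems \ref{thm3} and \ref{thm4}. The appendix states the results that we quote.

Constants $C_m$ depend only on $m$; other constants may depend on $V$. Operator bounds are understood as a priori inequalities for $f\in L^2$. We also write $Hu$ for the differential expression, applied to functions with $u^{(n-1)}$ locally absolutely continuous. We set $\hat f(\xi)=\int e^{-ix\xi}f\,dx$ and $L^1_\gamma=L^1(\jb x^\gamma dx)$, and $M$ is the Hardy--Littlewood maximal operator. The letter $\lambda$ denotes a dyadic number, and
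\[
I=[1/2,2],\qquad\|a\|_\lambda=\|a(\lambda\,\cdot)\|_{C^2(I)}.
\]
A \emph{Schur kernel} satisfies $\sup_x\int|K|\,dy+\sup_y\int|K|\,dx<\infty$. It defines a bounded operator on $L^p$ for all $1\le p\le\infty$.

\section{Preliminaries}\label{prelim}
From now on $\kappa(V)<\infty$. Since $n-1>5/2$, this gives $V\in Y:=L^1_{5/2}$. It suffices to treat $W_-$, because $W_+f=\overline{W_-\bar f}$.

\subsection{Stationary representation}
For $k>0$ the operator $G_k=(D^n-k^n-i0)^{-1}$ is convolution with
\begin{equation}\label{green}
G_k(x)=\frac{i}{nk^{n-1}}\sum_{\omega\in\Omega}\omega e^{i\omega k|x|}.
\end{equation}
The same formula gives $(D^n-k^n)^{-1}$ when $\arg k>0$ is small. We call $u$ \emph{outgoing at} $\sigma\infty$ if $u=ce^{ik|x|}+o(1)$ there for some $c\in\C$, and \emph{outgoing} if this holds at both ends. For $F\in L^1$, the function $G_kF$ is the only outgoing solution of $(D^n-k^n)u=F$.

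The operator $VG_k$ is compact on $Y$ by the Arzel\`a--Ascoli theorem. It is norm continuous in $k$ for small $\arg k\ge0$, since locally in $k,k'$
\[
|G_k(x-y)-G_{k'}(x-y)|\lesssim\jb y\min\{1,|k-k'|\jb x\}.
\]
Let $\mathcal Z$ be the set of $k>0$ for which $1+VG_k$ is not invertible on $Y$. Equivalently, $Hu=k^nu$ has a nonzero outgoing solution. In particular $k\in\mathcal Z$ if $k^n$ is an eigenvalue. For $k\notin\mathcal Z$ define
\begin{align*}
\psi^\nu(\cdot,k)&=e^{i\nu kx}-G_k(1+VG_k)^{-1}Ve^{i\nu kx},\\
a^\nu(x,k)&=e^{-ik|x|}\big(\psi^\nu(x,k)-e^{i\nu kx}\big).
\end{align*}
Then $\psi^\nu$ is the unique solution of $H\psi=k^n\psi$ such that $\psi-e^{i\nu kx}$ is outgoing.

Let $\hat f\in C_0^\infty$ be supported away from $\{0\}\cup\pm\mathcal Z$. Duhamel's formula in $H^{-m}\supset L^1$, with the limit defining $W_-$ taken in the Abel sense, gives
\[
W_-f=f-\lim_{\ep\downarrow0}\frac1{2\pi}\int(H-\xi^n-i\ep)^{-1}(Ve^{i\xi x})\hat f(\xi)\,d\xi .
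\]
For small $\arg k>0$ we have $(H-k^n)^{-1}=G_k(1+VG_k)^{-1}$ on $Y$. Passing to the limit, we obtain on such $f$
\begin{equation}\label{stationary}
W_-=1+\Op(a^+)+\Op(a^-)\tau,
\end{equation}
where
\[
\Op(a)f(x)=\frac1{2\pi}\int_0^\infty e^{ik|x|}a(x,k)\hat f(k)\,dk .
\]
Proposition \ref{highprop} will show that $\mathcal Z$ is discrete in $(0,\infty)$, so these $f$ are dense in $L^2$. Since the resolvent has continuous boundary values at $k^n$ for $k\notin\mathcal Z$, it also follows that $H$ has no singular continuous spectrum.

\subsection{Dependence on the energy}
The following lemma is used at both low and high energies.

\begin{lemma}\label{reg}
Let $J\subset[k_*,\infty)$ be an interval, where $k_*>0$. Let
\[
Qu=Uu+\sum_i\jb{u,e_i}e_i,\qquad N=\|U\|_Y+\sum_i\|e_i\|_Y^2,
\]
with finite sums. Assume that $N\le C_0$ and $\|(1+QG_k)^{-1}\|_{Y\to Y}\le C_0$ on $J$. Let $b(x,k)$ be $C^2$ in $k$ with $|\partial_k^jb|\le\jb x^j$ for $j\le2$, and put
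\[
F=(1+QG_k)^{-1}Qb,\qquad t^\sigma(k)=\frac{i}{nk^{n-1}}\int e^{-i\sigma ky}F(y,k)\,dy .
\]
Then, for $j\le2$, $l<n$ and $k\in J$,
\begin{gather*}
|\partial_k^jt^\sigma|+\jb x^{1/2}\big|\partial_k^j\big(e^{-ik|x|}G_kF(x)-t^\sigma\big)\big|\le CNk^{1-n},\\
|\partial_k^j\partial_x^l(G_kF)(\pm1)|\le CN,
\end{gather*}
where $C$ depends only on $m,k_*,C_0$.
\end{lemma}

\begin{proof}
Let $Y_j=L^1_{5/2-j}$ for $j\le2$. Then $Q:\jb x^jL^\infty\to Y_j$ has norm at most $N$. The operator $T=(1+QG_k)^{-1}$ satisfies $T=1-TQG_k$. It therefore extends to each $Y_j$, where it is uniformly bounded and strongly continuous in $k$. The kernel of $\partial_k^jG_k$ is $O(\jb x^j\jb y^j)$. Difference quotients and dominated convergence now show that $F\in C^j(J;Y_j)$, with
\[
F'=TQ(b'-G_k'F),\qquad F''=TQ(b''-G_k''F-2G_k'F').
\]
Hence $\|\partial_k^jF\|_{Y_j}\le CN$. This gives the bounds on $t^\sigma$ and at $x=\pm1$.

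For the remaining bound it suffices, by Leibniz' rule, to check that
\[
\Big|\partial_k^j\Big(e^{-ik|x|}G_k(x-y)-\frac{ie^{-i\sigma ky}}{nk^{n-1}}\Big)\Big|\le Ck^{1-n}\jb y^{j+1/2}\jb x^{-1/2}.
\]
The left side is always $O(k^{1-n}\jb y^j)$. Indeed $||x-y|-|x||\le|y|$, and the terms of \eqref{green} with $\omega\ne1$ decay exponentially. This settles the case $|y|\ge|x|/2$. If $|y|<|x|/2$, the term $\omega=1$ cancels exactly and the others are $O(k^{1-n}e^{-c|x|})$.
\end{proof}

\section{Boundedness of the integral operators}\label{integrals}
Fix $\varphi\in C_0^\infty((1/2,2))$ with $\sum_\lambda\varphi(k/\lambda)=1$ for $k>0$. After two integrations by parts, the kernel $K_\lambda$ of $\Op(a\varphi(\cdot/\lambda))$ satisfies
\begin{equation}\label{dyadic}
|K_\lambda(x,y)|\lesssim\|a(x,\cdot)\|_\lambda\,\lambda\jb{\lambda(|x|-y)}^{-2}.
\end{equation}
In this section $T$ denotes $\Op(a)$ or $\Op(a)\tau$, and $g=|f|+|\tau f|$.

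\begin{lemma}\label{schur}
If $\sum_\lambda\sup_x\|a(x,\cdot)\|_\lambda<\infty$, then $T$ has a Schur kernel. Moreover, $T$ and $T^*$ satisfy \eqref{strong} and \eqref{weak} with the constants of Theorem \ref{thm1}(2).
\end{lemma}

\begin{proof}
Summing \eqref{dyadic} gives the Schur bound and $|Tf|+|T^*f|\lesssim Mg$. Now apply Theorem \ref{CZ}.
\end{proof}

\begin{lemma}\label{symbol}
Let $0\le\ep\le1/4$. Suppose that $a(x,k)=t^\sigma(k)+r(x,k)$, where, uniformly in $\lambda$ and $x$,
\begin{equation}\label{class}
\|t^\pm\|_\lambda\lesssim1,\qquad\|r(x,\cdot)\|_\lambda\lesssim\min\{|\lambda x|^{-\ep},|\lambda x|^{-1/2}\}.
\end{equation}
\begin{enumerate}
\item $T\in\B(L^p)$ for $1<p<1/\ep$, and $T\in\B(L^1,L^{1,\infty})\cap\B(\mathcal H^1,L^1)$.
\item If \eqref{class} holds for every $\ep>0$, then $T$ and $T^*$ satisfy \eqref{strong}, and $T$ satisfies \eqref{weak}.
\item If $\ep=0$, then $T$ and $T^*$ satisfy \eqref{strong} and \eqref{weak} with the constants of Theorem \ref{thm1}(2).
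\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the multipliers.} Extend $t^\sigma$ by zero to $k<0$. The dyadic pieces of the convolution kernel $K$ of $t^\sigma(D)$ are $O(\lambda\jb{\lambda x}^{-2})$, and their derivatives are $O(\lambda^2\jb{\lambda x}^{-2})$. Summation gives
\[
|K(x)|\lesssim|x|^{-1},\qquad|K(x+h)-K(x)|\lesssim|h|^{1/2}|x|^{-3/2}\quad(|x|\ge2|h|).
\]
So $t^\sigma(D)$ and $\tau t^\sigma(D)\tau$ are Calder\'on--Zygmund operators. The contribution of $t^\sigma$ to $\Op(a)$ is $\one_{x>0}t^+(D)+\one_{x<0}\tau t^-(D)$. By Theorem \ref{CZ}, it has all the stated properties.

\emph{Step 2: the remainder.} By \eqref{dyadic} and \eqref{class}, the kernel of $\Op(r)$ is bounded by a constant times
\[
|x|^{-1/2}\big||x|-|y|\big|^{-1/2}\quad(|y|\le2|x|),\qquad|x|^{-\ep}|y|^{\ep-1}\quad(|y|>2|x|).
\]
Put $S_\ep g(x)=|x|^{-\ep}\int_{|y|\ge|x|}|y|^{\ep-1}g(y)\,dy$. Then
\[
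|\Op(r)f|\lesssim Mg+S_\ep g,\qquad|\Op(r)^*f|\lesssim Mg+S_0g+S_\ep^*g,
\]
and the right sides are even functions. By H\"older's inequality, for any $u\ge0$,
\begin{equation}\label{hardy}
S_\ep^*u\lesssim(Mu^\rho)^{1/\rho}\quad\text{if }\rho>\frac1{1-\ep},\qquad S_0^*u\lesssim Mu .
\end{equation}
By duality, $S_\ep$ is bounded on $L^p$ for $1\le p<1/\ep$. This gives the strong and weak bounds in (1).

For (2), let $w\in A_p$. Choose $\rho>1$ with $w\in A_{p/\rho}$ and $w^{1-p'}\in A_{p'/\rho}$, and then take $\ep$ small. By \eqref{hardy} and duality, $S_\ep$, $S_\ep^*$ and $S_0$ are bounded on $L^p(w)$. If $w\in A_1$, choose $\rho>1$ with $w^\rho\in A_1$. Then $S_\ep^*w\lesssim w$ for small $\ep$, so $S_\ep$ is bounded on $L^1(w)$.

For (3), the same duality and Theorem \ref{CZ} give $\|S_0\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_p}$ for $1\le p<\infty$. The other terms are controlled by $M$.

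\emph{Step 3: the Hardy space.} Let $f$ be an $L^\infty$-atom on an interval of length $\ell$. Put $f_\lambda=\tilde\varphi(D/\lambda)f$, where $\tilde\varphi\in C_0^\infty((0,\infty))$ equals $1$ on $I$. Then $\|f_\lambda\|_1\lesssim\lambda\ell$ and $\|f_\lambda\|_{4/3}\lesssim\ell^{-1/4}$. Integrating \eqref{dyadic} in $x$, we find
\[
\|\Op(r\varphi(\cdot/\lambda))f\|_1\lesssim\int\jb{\lambda y}^{-1/2}|f_\lambda(y)|\,dy\lesssim\min\{\lambda\ell,(\lambda\ell)^{-1/4}\}.
\]
The sum over $\lambda$ is bounded uniformly in the atom. The weak type bound allows us to sum over an atomic decomposition.
\end{proof}

\section{Low energy estimate}\label{low}

\begin{proposition}\label{lowprop}
There are $\kappa_0,C_1>0$, depending only on $m$ and satisfying $C_1\kappa_0\le1/4$, with the following property. If $\kappa(V)<\kappa_0$, then there is $\lambda_0>0$ such that $\mathcal Z\cap(0,2\lambda_0]=\emptyset$, and $a^\pm$ satisfy \eqref{class} for $\lambda\le\lambda_0$ and every $\ep\in(C_1\kappa(V),1/4]$. If $V\in L^1_{n-1}$, one can take $\ep=0$.
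\end{proposition}

\subsection{Solutions at zero energy}
Write the Taylor polynomial of $u$ at $x$, of degree $n-1$, as $\sum_{j<n}\gamma_j(x)y^j/j!$. Then
\[
u(x)=\sum_{j<n}\gamma_j(x)\frac{x^j}{j!},\qquad\gamma_j'(x)=u^{(n)}(x)\frac{(-x)^{n-1-j}}{(n-1-j)!}.
\]
For $r>0$ define
\[
z_u^\sigma(r)=\big(r^j\gamma_j(\sigma r)\big)_{0\le j<n},\qquad z_u=(z_u^+,z_u^-)\in E:=\C^{2n}.
\]
The vector $z_u^\sigma(r)$ is a fixed invertible linear function of $(r^ju^{(j)}(\sigma r))_{j<n}$. Also $z_{u(\lambda\cdot)}(r)=z_u(\lambda r)$. The equation $Hu=k^nu$ becomes
\begin{equation}\label{system}
r\partial_rz^\sigma=Az^\sigma+r^n\big(k^n-V(\sigma r)\big)B^\sigma z^\sigma,\qquad A=\operatorname{diag}(0,1,\dots,n-1),
\end{equation}
with constant matrices $B^\pm$. We let $A$ act on both components of $E$, so that its eigenspaces $E_j$ are copies of $\C^2$.

Put $C_2=\max\|B^\pm\|$, $C_1=nC_2$ and
\[
\Gamma(\rho,r)=\exp\Big(C_2\int_{\rho\le|x|\le r}|x|^{n-1}|V|\,dx\Big).
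\]
If $\kappa(V)<\kappa_1$ and $\rho$ is large, an integration by parts gives
\begin{equation}\label{log}
\int_{\rho\le|x|\le r}|x|^{n-1}|V|\,dx\le n\kappa_1\big(1+\log(r/\rho)\big).
\end{equation}
Hence, for $\ep>C_1\kappa(V)$ and $r\ge\rho$,
\begin{equation}\label{Gamma}
\Gamma(\rho,r)\le(er/\rho)^\ep\quad(\rho\text{ large}),\qquad\Gamma(\rho,r)\lesssim(r/\rho)^\ep\quad(\rho\ge1).
\end{equation}
If $V\in L^1_{n-1}$, then $\Gamma$ is bounded.

Let $\mathcal N$ be the $n$-dimensional space of all solutions of $Hu=0$ on $\R$. Since $A\ge0$, iterating Duhamel's formula backwards from $R$ yields
\begin{equation}\label{back}
|z_u(r)-(r/R)^Az_u(R)|\le\big(\Gamma(r,R)-1\big)|z_u(R)|,\qquad u\in\mathcal N,\ 1\le r\le R.
\end{equation}

The Lagrange bracket $[u,v]=\sum_{j<n}(-1)^ju^{(n-1-j)}\overline{v^{(j)}}$ satisfies $[u,v]'=u^{(n)}\bar v-u\bar v^{(n)}$. In particular, it is constant for polynomials of degree less than $n$. Therefore the form
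\[
\mathfrak b(z,w)=\sum_\sigma\sigma\sum_{j<n}(-1)^jz^\sigma_{n-1-j}\overline{w_j^\sigma}
\]
satisfies $\mathfrak b(z_u(r),z_v(r))=r^{n-1}([u,v](r)-[u,v](-r))$. Call an $n$-dimensional subspace of $E$ \emph{Lagrangian} if $\mathfrak b$ vanishes on it. Since $V$ is real,
\[
\Lambda(r)=\{z_u(r):u\in\mathcal N\}
\]
is Lagrangian. Let $\mathcal G$ be the compact set of $A$-invariant Lagrangian subspaces. We measure the distance between subspaces by their orthogonal projections.

\begin{lemma}\label{perron}
For each $\delta>0$ there is $\kappa_1=\kappa_1(\delta,m)>0$ such that $\kappa(V)<\kappa_1$ implies $\dist(\Lambda(r),\mathcal G)<\delta$ for all large $r$.
\end{lemma}

\begin{proof}
Let $\hat A$ be the derivation of $\bigwedge^nE$ induced by $A$. It is Hermitian, with integer eigenvalues. For an $n$-dimensional subspace, let $\xi$ be the exterior product of a basis, and set
\[
\mathfrak m=\frac{\jb{\hat A\xi,\xi}}{|\xi|^2},\qquad\mathfrak v=\frac{|(\hat A-\mathfrak m)\xi|^2}{|\xi|^2}\ge\dist(\mathfrak m,\Z)^2 .
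\]
These are smooth functions on the Grassmannian, and $\mathfrak v$ vanishes exactly at the $A$-invariant subspaces. By compactness, it suffices to make $\limsup_{r\to\infty}\mathfrak v(\Lambda(r))$ small.

Evaluate both functions along $\Lambda(e^t)$, and put $b(t)=e^{nt}(|V(e^t)|+|V(-e^t)|)$. By \eqref{system} we may take $\dot\xi=\hat A\xi+O(b|\xi|)$. Thus $\dot{\mathfrak m}=2\mathfrak v+O(b)$ and $\dot{\mathfrak v}=O(1+b)$, with constants depending only on $m$. By \eqref{log}, for large $t_1\le t_2$,
\begin{equation}\label{mono}
\mathfrak m(t_2)-\mathfrak m(t_1)\ge2\int_{t_1}^{t_2}\mathfrak v\,dt-d^2(1+t_2-t_1),\qquad d=(C_m\kappa_1)^{1/2}.
\end{equation}
Take $\kappa_1$ so small that $d<1/4$.

At large times $\mathfrak m$ cannot cross downwards an interval of length $d$ whose distance from $\Z$ is at least $d$. Indeed, on such a crossing \eqref{mono} would give $-d\ge-d^2$. Every open interval longer than $4d$ contains a closed interval of this kind. Hence $\limsup\mathfrak m-\liminf\mathfrak m\le4d$, and \eqref{mono} gives $\int_t^{t+1}\mathfrak v\le3d$ for large $t$. Finally, $|\mathfrak v(t')-\mathfrak v(t)|\le C_m(t'-t+d^2)$ for $t\le t'\le t+1$. Averaging over $t'\in[t,t+\sqrt d]$ gives $\mathfrak v(t)\le C_m\sqrt d$.
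\end{proof}

\subsection{The model problem}
For $\zeta\in E$ and $s\in\C$, let $v_s=v_s[\zeta]$ solve
\[
D^nv_s=s^nv_s\quad\text{on }\R\setminus\{0\},\qquad v_s^{(j)}(0\pm)=\zeta_j^\pm\quad(j<n).
\]
Thus $v_0(x)=\sum_j\zeta_j^\sigma x^j/j!$ and $z_{v_0}(r)=r^A\zeta$. For $c=(c_\omega^\sigma)_{\sigma=\pm,\,\omega\in\Omega}\in\C^n$ define
\[
\mathcal M_0(s)(\zeta,c)=\Big(z^\sigma_{v_s[\zeta]}(1)-\sum_{\omega\in\Omega}c_\omega^\sigma z^\sigma_{e^{i\omega s|x|}}(1)\Big)_{\sigma=\pm}\in E .
\]

\begin{lemma}\label{model}
If $L\in\mathcal G$ and $s>0$, then $\mathcal M_0(s):L\times\C^n\to E$ is bijective.
\end{lemma}

\begin{proof}
Both spaces have dimension $2n$. Let $(\zeta,c)$ be in the kernel, so that $v=v_s[\zeta]$ equals $\sum_\omega c_\omega^\sigma e^{i\omega s|x|}$. The bracket $[v,v]$ is constant on each half-line. Letting $x\to\sigma\infty$ shows that its value is $\sigma n(is)^{n-1}|c_1^\sigma|^2$. The two values agree because $\mathfrak b(\zeta,\zeta)=0$. Hence $c_1^\pm=0$, and $v$ decays exponentially.

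The function $xv'$ has boundary data $A\zeta\in L$ and satisfies $(D^n-s^n)(xv')=ns^nv$. Multiply by $\bar v$ and integrate by parts on both half-lines. The boundary term is a multiple of $\mathfrak b(A\zeta,\zeta)=0$. Thus $ns^n\|v\|_2^2=0$.
\end{proof}

By compactness there are $c_0,\delta_0>0$, depending only on $m$, such that
\begin{equation}\label{coercive}
|\mathcal M_0(s)(\zeta,c)|\ge2c_0|(\zeta,c)|\qquad\text{if }s\in I,\ \zeta\in\Lambda,\ \dist(\Lambda,\mathcal G)<\delta_0 .
\end{equation}

\subsection{The inner region}
Let $\lambda\le1$, $R=1/\lambda$ and $k=\lambda s$. For $u\in\mathcal N$, let $u_s$ solve $Hu_s=k^nu_s$ with the same Cauchy data at $0$ as $u$.

\begin{lemma}\label{inner}
Let $u\in\mathcal N$, $\zeta=z_u(R)$ and $v_s=v_s[\zeta]$. For complex $|s|\le4$,
\[
\sup_{|x|\le R}\big|(u_s-u)(x)-(v_s-v_0)(\lambda x)\big|+|z_{u_s}(R)-z_{v_s}(1)|\le\theta(\lambda)|\zeta|,
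\]
where
\[
\theta(\lambda)=C\lambda\,\Gamma(1,R)^2+C_m\lambda\int_1^R\big(\Gamma(\rho,R)^2-1\big)\,d\rho .
\]
If $C_1\kappa(V)<1/4$, then $\limsup_{\lambda\to0}\theta(\lambda)\le C_m\kappa(V)$.
\end{lemma}

\begin{proof}
Let $|\zeta|=1$. Let $\Phi(r,\rho)$ be the propagator of \eqref{system} on $E$, and let $\Phi_0$ be the propagator for $V=0$. Since $|k|R\le4$, Duhamel's formula gives, for $1\le\rho\le r\le R$,
\[
\|\Phi_0(r,\rho)\|\le C_m(r/\rho)^{n-1},\qquad\|(\Phi-\Phi_0)(r,\rho)\|\le C_m\big(\Gamma(\rho,R)-1\big)(r/\rho)^{n-1}.
\]
Put $d(r)=z_{u_s-u}(r)$, $d_0(r)=z_{v_s-v_0}(\lambda r)$ and $B=B^+\oplus B^-$. Then
\begin{align*}
d(r)&=\Phi(r,1)d(1)+k^n\int_1^r\Phi(r,\rho)Bz_u(\rho)\,\rho^{n-1}d\rho,\\
d_0(r)&=\Phi_0(r,1)d_0(1)+k^n\int_1^r\Phi_0(r,\rho)B(\rho/R)^A\zeta\,\rho^{n-1}d\rho .
\end{align*}
By \eqref{back}, $|z_u(1)|\le\Gamma(1,R)$. Gronwall's inequality then shows that $u_s-u$ and $(v_s-v_0)(\lambda\cdot)$, with their derivatives of order less than $n$, are $O(\lambda^n\Gamma(1,R))$ on $[-1,1]$. This proves the claim for $|x|\le1$. It also bounds the first terms on the right by $C\lambda\Gamma(1,R)^2$.

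By \eqref{back}, the two integrands differ by at most $C_mr^{n-1}(\Gamma(\rho,R)^2-1)$. As $|k|^nr^{n-1}\le4^n\lambda$, we obtain the required bound on $d-d_0$ in $[1,R]$. At $r=R$ this difference equals $z_{u_s}(R)-z_{v_s}(1)$.

Finally, \eqref{Gamma} and dominated convergence give
\[
\limsup_{\lambda\to0}\theta(\lambda)\le C_m\int_0^1\big((e/t)^{2C_1\kappa(V)}-1\big)\,dt\le C_m\kappa(V).\qedhere
\]
\end{proof}

The differences in Lemma \ref{inner} are holomorphic in $s$. By Cauchy's estimates, the same bounds hold in $C^2(I)$, up to an absolute constant.

\subsection{Matching}
\begin{proof}[Proof of Proposition \ref{lowprop}]
Set $V_\lambda(x)=\lambda^{-n}V(x/\lambda)$, $U^\sigma=\one_{\sigma x\ge1}V_\lambda$ and $N_\lambda=\|U^+\|_Y+\|U^-\|_Y$. If $\kappa(V)<\kappa_1$ and $\lambda$ is small, then $\int_{|x|>r}|V_\lambda|\le\kappa_1r^{1-n}$ for all $r\ge1$. Hence $\limsup_{\lambda\to0}N_\lambda\le C_m\kappa(V)$. For small $\kappa_0$ and $\lambda$, a Neumann series gives $\|(1+U^\sigma G_s)^{-1}\|_{Y\to Y}\le2$ on $I$.

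For $\omega\in\Omega\cup\{-1\}$ and $\sigma x\ge1$ define
\[
f_\omega^\sigma(x,s)=e^{i\omega s|x|}-G_s(1+U^\sigma G_s)^{-1}U^\sigma e^{i\omega s|x|}.
\]
These functions solve $(D^n+V_\lambda)f=s^nf$ on the half-line. Those with $\omega\in\Omega$ span the solutions that are outgoing at $\sigma\infty$. Indeed, if $f$ is such a solution, then $f+G_sU^\sigma f$ is an outgoing free solution on the half-line, and so is a combination of the $e^{i\omega s|x|}$ with $\omega\in\Omega$.

Since $e^{i\nu sx}=e^{i\sigma\nu s|x|}$, we look for $\psi^\nu$ in the form
\begin{equation}\label{ansatz}
\psi^\nu(x,\lambda s)=
\begin{cases}
u_s(x),&|x|\le R,\\
f_{\sigma\nu}^\sigma(\lambda x,s)+\sum_{\omega\in\Omega}c_\omega^\sigma f_\omega^\sigma(\lambda x,s),&\sigma x\ge R.
\end{cases}
\end{equation}
Here the subscript $\sigma\nu$ is the product $\pm1$, and $u\in\mathcal N$ is determined by $\zeta=z_u(R)\in\Lambda(R)$. The Cauchy data agree at $\pm R$ exactly when
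\begin{equation}\label{match}
\mathcal M_\lambda(s)(\zeta,c):=\Big(z_{u_s}^\sigma(R)-\sum_{\omega\in\Omega}c_\omega^\sigma z^\sigma_{f_\omega^\sigma}(1)\Big)_{\sigma=\pm}=\big(z^\sigma_{f^\sigma_{\sigma\nu}}(1)\big)_{\sigma=\pm}.
\end{equation}
By Lemmas \ref{reg} and \ref{inner}, as maps on $\Lambda(R)\times\C^n$,
\begin{equation}\label{close}
\|\mathcal M_\lambda-\mathcal M_0\|_{C^2(I)}\le C_m(\theta(\lambda)+N_\lambda).
\end{equation}
The right side of \eqref{match} differs from its value for $V=0$ by $O(N_\lambda)$ in $C^2(I)$.

Choose $\kappa_0$ so small that Lemma \ref{perron} applies with $\delta=\delta_0$, and that the right side of \eqref{close} is less than $c_0$ for small $\lambda$. By \eqref{coercive}, $\mathcal M_\lambda(s)$ is then uniformly invertible for $s\in I$ and $\lambda\le\lambda_0$. A nonzero outgoing solution would give a nonzero element of its kernel, so $\lambda s\notin\mathcal Z$. The solution $(\zeta(s),c(s))$ of \eqref{match} is bounded in $C^2(I)$, uniformly in $\lambda$. By uniqueness, \eqref{ansatz} is indeed $\psi^\nu$.

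Let $t^\sigma(k)=\lim_{x\to\sigma\infty}a^\nu(x,k)$. Lemma \ref{reg} and \eqref{ansatz} give $\|t^\sigma\|_\lambda\lesssim1$ and
\[
\|a^\nu(x,\cdot)-t^\sigma\|_\lambda\lesssim|\lambda x|^{-1/2},\qquad|x|\ge R.
\]
For $|x|\le R$, Lemma \ref{inner}, \eqref{back} and \eqref{Gamma} give
\[
\|a^\nu(x,\cdot)\|_\lambda\lesssim\Gamma(\max\{|x|,1\},R)\lesssim|\lambda x|^{-\ep}.
\]
Here $\ep=0$ is allowed if $V\in L^1_{n-1}$. This proves \eqref{class}.
\end{proof}

\section{High energy estimate and embedded eigenvalues}\label{high}

\begin{proposition}\label{highprop}
Let $V\in Y$ be real and let $k_*>0$. Then $\mathcal Z\cap[k_*,\infty)$ is finite. The functions $a^\nu(x,\cdot)$ extend to $C^2$ functions on $[k_*,\infty)$, and $|\partial_k^ja^\nu(x,k)|\lesssim k^{1-n}$ for $j\le2$, uniformly in $x$.
\end{proposition}

\begin{proof}
For large $k$ we have $\|VG_k\|_{Y\to Y}\le1/2$, and Lemma \ref{reg} applies with $Q=V$. It remains to work near a fixed $k_0>0$.

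Let $P$ be the orthogonal projection onto $\ker(H-k_0^n)$, which may be trivial. By Theorem \ref{ODE}(1), a solution of $Hu=k_0^nu$ that tends to zero at both ends decays exponentially, together with its derivatives of order less than $n$. So $Q=V+P$ has the form required in Lemma \ref{reg}. Moreover, integration by parts gives
\begin{equation}\label{pair}
P(Hu)=k_0^nPu
\end{equation}
whenever $u,\dots,u^{(n-1)}$ are bounded and $Hu$ is bounded.

We claim that $1+QG_{k_0}$ is invertible on $Y$. By compactness of $QG_{k_0}$, it suffices to prove injectivity. Let $F=-QG_{k_0}F$ and $u=-G_{k_0}F$, so that $F=Qu$. Since $Q$ is symmetric,
\[
0=\im\int\bar F\,G_{k_0}F\,dx=\frac{|\hat F(k_0)|^2+|\hat F(-k_0)|^2}{2nk_0^{n-1}}.
\]
Hence $u\to0$ at both ends. We have $(H-k_0^n)u=-Pu$, so \eqref{pair} gives $Pu=0$. Therefore $u$ is a decaying solution of $Hu=k_0^nu$, and $u=Pu=0$. This proves the claim. By continuity, $1+QG_k$ is uniformly invertible near $k_0$.

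Let $k\ne k_0$ be close to $k_0$. Let $u$ be a bounded solution of $u=b-G_kVu$, where $b=0$ or $b=e^{i\nu kx}$. Then $Hu=k^nu$, and \eqref{pair} gives $Pu=0$. Consequently
\[
Vu=Qu=(1+QG_k)^{-1}Qb .
\]
The choice $b=0$ shows that $k\notin\mathcal Z$. The choice $b=e^{i\nu kx}$ shows that
\[
a^\nu=-e^{-ik|x|}G_k(1+QG_k)^{-1}Qe^{i\nu kx}.
\]
Lemma \ref{reg} estimates the right side in a full neighborhood of $k_0$.
\end{proof}

In particular, for any fixed $\lambda_1>0$,
\begin{equation}\label{highsum}
\sup_x\|a^\nu(x,\cdot)\|_\lambda\lesssim\lambda^{3-n}\lesssim\lambda^{-1},\qquad\lambda\ge\lambda_1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\chi(k)=\sum_{\lambda\le\lambda_0/2}\varphi(k/\lambda)$, and split $a^\nu=\chi a^\nu+(1-\chi)a^\nu$ in \eqref{stationary}. By \eqref{highsum}, Lemma \ref{schur} applies to the second term. By Proposition \ref{lowprop}, Lemma \ref{symbol} applies to the first.

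In case (1) every small $\ep>0$ is admissible, and the $\BMO$ bound follows by duality. In case (2) we take $\ep=0$. In case (3) we set $c_m=\min\{\kappa_0,1/C_1\}$ and choose $C_1\kappa(V)<\ep<\min\{1/q,1/4\}$.
\end{proof}

\section{Counterexamples at the critical decay}\label{counter}
This section proves Theorem \ref{thm2}. Each example has a real solution $\phi$ of $H\phi=0$ that tends to zero slowly. In each case we check that $H$ has finitely many eigenvalues, so that $1-\Pac$ has finite rank.

For negative eigenvalues we use the following observation. There are finitely many of them if $V$ is bounded and $V\ge-c|x|^{-n}$ for $|x|\ge R_0$, where $c=c(m)>0$ is small. Indeed, impose the finitely many conditions $u^{(j)}(\pm R_0)=0$, $j<m$. The quadratic form is then nonnegative on $|x|\ge R_0$ by Hardy's inequality, and it has finite negative index on $[-R_0,R_0]$.

Fix $\chi\in C_0^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put $\phi_\lambda=\chi(\lambda x)\phi$. By Young's inequality, $\|(1+\lambda^{-n}D^n)^{-1}\|_{L^p\to L^2}\le C_m\lambda^{1/p-1/2}$ for $1\le p\le2$. The intertwining property therefore gives, for $v$ in the domain of $H$,
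\begin{equation}\label{quasi}
|\jb{\Pac f,v}|=|\jb{W_\pm^*f,W_\pm^*v}|\le C_m\lambda^{\frac1p-\frac12}\|W_\pm^*f\|_p\,\|(1+\lambda^{-n}H)v\|_2 .
\end{equation}

\subsection{Small critical potentials}
Let $q$ be large, $\delta=2/q$, $\phi=\jb x^{-\delta}$ and $V=-D^n\phi/\phi$. Then $|V|\le C_mq^{-1}\jb x^{-n}$. By Propositions \ref{lowprop} and \ref{highprop} and the observation above, $H$ has finitely many eigenvalues. Since $\phi\notin L^2$, it is linearly independent of the eigenfunctions. So there is $f\in C_0^\infty$ with $\Pac f=f$ and $\jb{f,\phi}=1$.

From $H\phi_\lambda=[D^n,\chi(\lambda x)]\phi$ we get $\|(1+\lambda^{-n}H)\phi_\lambda\|_2\lesssim\lambda^{\delta-1/2}$. If $W_\pm^*f\in L^{q'}$, then \eqref{quasi} with $v=\phi_\lambda$ gives $1\lesssim\lambda^{\delta-1/q}$. This is false for small $\lambda$, which proves the second assertion of Theorem \ref{thm2}(1).

\subsection{Failure of the weak type bound for the adjoint}
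Take $\phi=(\log(e+x^2))^{-2}$ and $V=-D^n\phi/\phi$. Then $|V|\lesssim\jb x^{-n}/\log(2+|x|)$. As before, $H$ has finitely many eigenvalues, and we choose $f$ in the same way. Now
\[
\|(1+\lambda^{-n}H)\phi_\lambda\|_2\lesssim\lambda^{-1/2}|\log\lambda|^{-2}.
\]
Suppose $W_\pm^*f\in L^{1,\infty}$. Since also $W_\pm^*f\in L^2$, we have $\|W_\pm^*f\|_p\lesssim(p-1)^{-1}$ for $1<p\le3/2$. Taking $p=1+|\log\lambda|^{-1}$ in \eqref{quasi} gives $1\lesssim|\log\lambda|^{-1}$, a contradiction. This proves Theorem \ref{thm2}(2).

\subsection{An arbitrary exponent}
Let $2<q<\infty$ and $p=q'$, and fix $1/2<\delta'<\delta<1/p$.

\emph{Step 1: the potential.} For $\gamma\ge0$, the function $x^\alpha$ with $\alpha=\frac{n-1}2+\beta$ solves $(D^n+\gamma x^{-n})u=0$ on $(0,\infty)$ exactly when
\[
\prod_{l=1}^m\big((l-\tfrac12)^2-\beta^2\big)+\gamma=0 .
\]
The roots are symmetric under $\beta\mapsto-\beta$, and none is purely imaginary. The minimum of $|\re\beta|$ over the roots is continuous in $\gamma$, equals $1/2$ at $\gamma=0$, and tends to infinity with $\gamma$. Choose $\gamma$ so that it equals $\frac{n-1}2+\delta$. Then $m$ exponents satisfy $\re\alpha\ge n-1+\delta$. The other $m$ satisfy $\re\alpha\le-\delta$, and one of them is $-\delta+ib$ with $b\in\R$.

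Take a smooth even $\phi$, positive on $[-1,1]$, that equals $|x|^{-\delta}\cos(b\log|x|)$ in a neighborhood of $\{|x|\ge1\}$. Set $V=-D^n\phi/\phi$ on $[-1,1]$ and $V=\gamma|x|^{-n}$ elsewhere. Then $V$ is smooth, $H\phi=0$ and $\phi\in L^2$.

\emph{Step 2: $H$ has finitely many eigenvalues.} We only have to exclude positive eigenvalues tending to zero. Let $\mathcal D$ be the space of solutions of $(D^n+\gamma x^{-n})g=g$ on $(0,\infty)$ that tend to zero at infinity. They decay exponentially by Theorem \ref{ODE}(1). We claim that
\begin{equation}\label{dich}
|g(x)|\lesssim(x/r)^{-\delta'}|z_g^+(r)|,\qquad g\in\mathcal D,\quad0<r\le\min\{x,1\}.
\end{equation}

By \eqref{system}, in the variable $t=-\log r$ the vector $y=r^hz_g^+(r)$ solves
\[
\dot y=-(A-\gamma B^++h+o(1))y .
\]
The eigenvalues of $A-\gamma B^+$ are the exponents $\alpha$. Apply Theorem \ref{ODE}(2) with $h=\delta'$ and with $h=1-n$. The two spaces of bounded solutions are nested and both have dimension $m$, so they coincide.

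Suppose that $g\in\mathcal D$ belongs to this space. Then $z_g^+(r)=O(r^{n-1})$, and hence $[xg',g](r)=O(r^{n-1})$ as $r\to0$. We have $(D^n+\gamma x^{-n}-1)(xg')=ng$. Multiplying by $\bar g$ and integrating by parts gives $g=0$. Theorem \ref{ODE}(2) now yields \eqref{dich} for $x\le1$, and exponential decay extends it to $x\ge1$.

If $e$ is a normalized eigenfunction with eigenvalue $k^n\in(0,1]$, then $e(\pm x)=g_\pm(kx)$ for $x\ge1$, with $g_\pm\in\mathcal D$. These eigenfunctions are bounded in the Sobolev space $H^n(\R)$. So \eqref{dich} with $r=k$ gives $|e(x)|\lesssim\jb x^{-\delta'}$, uniformly in $e$. They therefore form a precompact subset of $L^2$, which cannot contain an infinite orthonormal sequence.

\emph{Step 3: conclusion.} Choose $f\in C_0^\infty$ with $(1-\Pac)f=\phi$, and let $v=\phi_\lambda-\phi$. For small $\lambda$,
\[
\jb{\Pac f,v}=\int(1-\chi(\lambda x))\phi^2\,dx\gtrsim\lambda^{2\delta-1},\qquad\|(1+\lambda^{-n}H)v\|_2\lesssim\lambda^{\delta-1/2}.
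\]
If $W_\pm^*f\in L^p$, then \eqref{quasi} gives $\lambda^\delta\lesssim\lambda^{1/p}$, contrary to $\delta<1/p$. This completes the proof of Theorem \ref{thm2}.\qed

\section{Endpoint estimates}\label{endpoint}
For $V\in L^1_{n-1}$ and $t>0$ put
\[
\eta(t)=t+\int\min\{1,t|x|\}\,|x|^{n-1}|V(x)|\,dx .
\]
Then $\eta$ increases, $\eta(t)/t$ decreases, and $\eta(0+)=0$. Since $\Gamma$ is bounded, Fubini's theorem gives $\theta(\lambda)\lesssim\eta(\lambda)$. Also $N_\lambda\lesssim\int_{|x|\ge1/\lambda}|x|^{n-1}|V|\le\eta(\lambda)$. Under the hypothesis of Theorem \ref{thm3},
\begin{equation}\label{dini}
\sum_{\lambda\le1}\eta(\lambda)<\infty .
\end{equation}

\subsection{The leading kernel}

\begin{lemma}\label{zero}
Let $V\in L^1_{n-1}$. Then the limits in Definition \ref{defL} exist, and $L=\bigoplus_jL_j\subset\bigoplus_jE_j$ belongs to $\mathcal G$. Each $\zeta_0\in L_0$ is the pair of limits of a unique bounded $\phi[\zeta_0]\in\mathcal N$, and
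\[
|\phi[\zeta_0](x)-\zeta_0^\sigma|\lesssim\eta(1/\jb x)|\zeta_0|.
\]
For $\lambda=1/R\le1$ there is a linear bijection $L\ni\zeta\mapsto u\in\mathcal N$ such that
\[
|z_u(R)-\zeta|+\sup_{|x|\le R}\big|u(x)-v_0[\zeta](\lambda x)-\phi[\zeta_0](x)+\zeta_0^\sigma\big|\lesssim\eta(\lambda)|\zeta| .
\]
\end{lemma}

\begin{proof}
Write \eqref{system} at $k=0$ as $\partial_rz=r^{-1}Az+\mathcal B(r)z$, where $\mathcal B\in L^1(1,\infty)$. Fix $j$ and $e\in E_j$, and let $\Pi$ be the projection onto $\bigoplus_{l<j}E_l$. For large $r_0$, the equation
\[
y(r)=e+\int_{r_0}^r(r/\rho)^{A-j}\Pi\mathcal By\,d\rho-\int_r^\infty(r/\rho)^{A-j}(1-\Pi)\mathcal By\,d\rho
\]
has a bounded solution on $[r_0,\infty)$, by contraction. The two integrals are bounded by a multiple of $\int\min\{1,\rho/r\}\|\mathcal B(\rho)\|\,d\rho$. Thus $z=r^jy$ solves the system and
\begin{equation}\label{lev}
r^{-j}z(r)=e+O(\eta(1/r)).
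\end{equation}
As $e$ runs over bases of the $E_j$, these solutions form a fundamental system. Hence every nonzero solution satisfies \eqref{lev} for a unique degree $j$ and leading coefficient $0\ne e\in E_j$. For $z=z_u$ this gives
\begin{equation}\label{lev2}
u(x)=e^\sigma x^j/j!+O\big(\jb x^j\eta(1/\jb x)\big).
\end{equation}
So the limits exist, and $L_j\setminus\{0\}$ is the set of leading coefficients of degree $j$ of elements of $\mathcal N$. The assertions about $\phi[\zeta_0]$ follow.

Choose a basis $u_i$ of $\mathcal N$ adapted to the filtration by degree, with degrees $j_i$ and leading coefficients $e_i$. Then the $e_i$ form a basis of $L$. Define the bijection by $e_i\mapsto\lambda^{j_i}u_i$. The required estimate follows from \eqref{lev} and \eqref{lev2}, because $(\lambda\jb x)^j\eta(1/\jb x)\lesssim\eta(\lambda)$ for $j\ge1$ and $|x|\le R$. In particular $\Lambda(R)\to L$, so $L$ is Lagrangian. It is $A$-invariant by definition.
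\end{proof}

Lemma \ref{model} now gives the existence and uniqueness of $\Psi^\nu$. Let $\zeta^\nu\in L$ be its boundary data, and set
\[
\phi^\nu=\phi[\zeta_0^\nu],\qquad h^\nu(x)=\phi^\nu(x)-\Psi^\nu(0\sigma)=O(\eta(1/\jb x)).
\]
Condition $(\mathrm C_\infty)$ says that $\Psi^+(0\pm)=\Psi^-(0\pm)$, or equivalently that $\phi^+=\phi^-$.

\begin{proposition}\label{kernel}
Under the hypothesis of Theorem \ref{thm3}, the kernel of $2\pi(W_--1)$ differs by a Schur kernel from
\[
K(x,y)=\sum_\nu\Big(\sum_{\omega\in\Omega}\frac{c_\omega^{\sigma\nu}}{1-i\omega|x|+i\nu y}+\frac{h^\nu(x)}{1+|x|+i\nu y}\Big).
\]
\end{proposition}

\begin{proof}
In \eqref{match}, parametrize $u$ by $\zeta\in L$ as in Lemma \ref{zero}. By \eqref{close}, the resulting system differs from the model system on $L\times\C^n$ by $O(\eta(\lambda))$ in $C^2(I)$. The model system is solved by $\Psi^\nu(sx)=v_s[s^A\zeta^\nu](x)$. Hence, in $C^2(I)$,
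\[
\zeta(s)=s^A\zeta^\nu+O(\eta(\lambda)),\qquad c_\omega^\sigma(s)=c_\omega^{\sigma\nu}+O(\eta(\lambda)).
\]
The $E_0$ component of $s^A\zeta^\nu$ does not depend on $s$. So \eqref{ansatz} and Lemmas \ref{reg}, \ref{inner} and \ref{zero} give, for $\lambda\le\lambda_0$,
\begin{align*}
\|\psi^\nu(x,k)-\Psi^\nu(kx)-h^\nu(x)\|_\lambda&\lesssim\eta(\lambda),&&|x|\le R,\\
\|e^{-ik|x|}(\psi^\nu(x,k)-\Psi^\nu(kx))\|_\lambda&\lesssim\eta(\lambda),&&|x|\ge R,
\end{align*}
where the norms are taken in $k$. Define
\[
a_0^\nu(x,k)=e^{-k}e^{-ik|x|}\Big(\sum_{\omega\in\Omega}c_\omega^{\sigma\nu}e^{i\omega k|x|}+h^\nu(x)e^{-k|x|}\Big).
\]
We have $\min\{1,\lambda|x|\}|h^\nu(x)|\lesssim\eta(\lambda)$ and $\|e^{-k}-1\|_\lambda\lesssim\lambda$. Therefore $\|a^\nu-a_0^\nu\|_\lambda\lesssim\eta(\lambda)$ for $\lambda\le\lambda_0$, uniformly in $x$. For $\lambda>\lambda_0$ this norm is $O(\lambda^{-1})$, by \eqref{highsum}. By \eqref{dini} and Lemma \ref{schur}, $\Op(a^\nu-a_0^\nu)$ has a Schur kernel. Replacing $a^\nu$ by $a_0^\nu$ in \eqref{stationary} and integrating in $k$ gives $K$.
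\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Take $\vartheta\in C^\infty(\R)$ equal to $0$ for $x\le1$ and to $1$ for $x\ge2$. Take $\vartheta_1\in C_0^\infty((1/2,2))$ equal to $1$ near $1$. Put
\[
K_0(x,y)=\frac{\vartheta(x)\vartheta_1(y/x)}{1-i(x-y)}.
\]
This kernel is $O(\jb{x-y}^{-1})$, and its gradient is $O(\jb{x-y}^{-2})$. On $x,y>0$ it differs by $O((1+x+y)^{-1})$ from the $L^2$-bounded convolution kernel $(1-i(x-y))^{-1}$. By Hilbert's inequality, it defines a Calder\'on--Zygmund operator.

Consider the three kernels
\begin{align*}
K_1&=\frac{\phi^+(x)-\phi^-(x)}{iy}\,\one_{|y|\ge2+2|x|},\\
K_2&=\frac i{|x|}\sum_{\nu,\omega}\frac{c_\omega^{\sigma\nu}}\omega\,\one_{|x|\ge2+2|y|},\qquad
K_3=\sum_\nu c_1^{\sigma\nu}K_0(|x|,\nu y),
\end{align*}
whose supports are disjoint. Expanding the denominators in $K$, we find
\[
|K-K_1-K_2-K_3|\lesssim
\begin{cases}
\jb x\,y^{-2},&|y|\ge2+2|x|,\\
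\jb y\,x^{-2}+\jb x^{-1}\eta(1/\jb x),&|x|\ge2+2|y|,\\
\jb x^{-1},&\text{otherwise}.
\end{cases}
\]
By \eqref{dini}, this is a Schur kernel.

Boundedness of $K_1+K_2+K_3$ on $L^1$ is equivalent to essential boundedness in $y$ of its $L^1_x$ norm. Boundedness on $L^\infty$ is equivalent to essential boundedness in $x$ of its $L^1_y$ norm. As the supports are disjoint, the three kernels can be tested separately.
\begin{itemize}
\item $K_1$ is always bounded on $L^1$. It is bounded on $L^\infty$ exactly when $(\mathrm C_\infty)$ holds.
\item $K_2$ is always bounded on $L^\infty$. It is bounded on $L^1$ exactly when $(\mathrm C_1)$ holds.
\item If some $c_1^{\sigma\nu}\ne0$, both norms of $K_3$ grow logarithmically. Otherwise $K_3=0$.
\end{itemize}
This proves (1) and (2).

Since $K_0$ vanishes for $x\le1$, the kernel $K_3$ is a linear combination of the kernels $K_0(\pm x,\pm y)$. It thus maps $L^\infty$ to $\BMO$, and $(\mathrm C_\infty)$ is sufficient in (3).

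Suppose that $(\mathrm C_\infty)$ fails. Then $V\ne0$, since $\Psi^\nu=e^{i\nu x}$ for $V=0$. So the nonzero solution $\phi^+-\phi^-$ is not constant on some interval $[-b,b]$. On this interval $K_1$ maps $\one_{[2+2b,N]}$ to
\[
-i(\phi^+-\phi^-)\log\frac N{2+2b}.
\]
The mean oscillation of this function is unbounded as $N\to\infty$. This proves (3).\qed

\subsection{Proof of Theorem \ref{thm4}}
Now $n=4$ and $\Omega=\{1,i\}$. Each $L_j$ is invariant under complex conjugation. Since $L$ is Lagrangian, a dimension count gives
\begin{equation}\label{dual}
L_{3-j}=\{z\in\C^2:\ z^+e^+=z^-e^-\text{ for all }e\in L_j\}.
\end{equation}
By \eqref{lev}, the solutions of $Hu=0$ that are $O(x^j)$ at $+\infty$ form a space of dimension $j+1$. Hence
\begin{equation}\label{dim}
\dim L_0\le1,\qquad\dim L_0+\dim L_1\le2 .
\end{equation}

\emph{Step 1: $L^1$ and $L^\infty$.} If $L_0=L_1=\ell_+$, then all $L_j$ equal $\ell_+$ and $\Psi^\nu=e^{i\nu x}$. All three conditions of Theorem \ref{thm3} hold.

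Conversely, assume $(\mathrm S)$. Then $\Psi^+=e^{ix}+d^\sigma e^{-|x|}$, and $\Psi^-=\overline{\Psi^+}$ by uniqueness. The boundary data of $\Psi^+$ are $i^j+(-\sigma)^jd^\sigma$, so \eqref{dual} gives
\begin{align*}
(1+d^+)(-i-d^+)&=(1+d^-)(-i+d^-),\\
(i-d^+)(-1+d^+)&=(i+d^-)(-1+d^-).
\end{align*}
Subtracting, we obtain $d^+=id^-$. Condition $(\mathrm C_\infty)$ says that both $d^\pm$ are real, and $(\mathrm C_1)$ says that both are purely imaginary. In either case $d^\pm=0$. Then $\ell_+\subset L_j$ for every $j$, and equality holds because $\dim L=4$.

\emph{Step 2: $\BMO$.} If $L_0=\{0\}$, then $(\mathrm C_\infty)$ holds trivially. Otherwise $L_0=\C\alpha$ with $0\ne\alpha\in\R^2$, and $\dim L_1\le1$. By Lemma \ref{model}, $\Psi^+-\Psi^-$ is the unique function
\[
-\sigma\big(e^{-i|x|}+b^\sigma e^{i|x|}+d^\sigma e^{-|x|}\big)
\]
with boundary data in $L$. Condition $(\mathrm C_\infty)$ means $d^\sigma=-1-b^\sigma$. With this choice, the first three derivatives at $0\sigma$ are
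\[
-(1+i)(b^\sigma-i),\qquad2\sigma(1+b^\sigma),\qquad-(1-i)(b^\sigma+i).
\]
Thus $(\mathrm C_\infty)$ holds if and only if there is $b\in\C^2$ with
\begin{equation}\label{three}
(b^\sigma-i)_\sigma\in L_1,\qquad(\sigma(1+b^\sigma))_\sigma\in L_2,\qquad(b^\sigma+i)_\sigma\in L_3 .
\end{equation}
If $L_1=\{0\}$, then $b^\pm=i$ and $L_2=\C^2$. So \eqref{three} reduces to $\alpha^+=\alpha^-$.

If $L_1=\C\beta$ with $\beta\in\R^2$ a unit vector, the first two conditions give $b^\sigma=i-(1+i)(\beta^++\beta^-)\beta^\sigma$. The third becomes
\[
2i(\alpha^+-\alpha^-)=(1+i)(\beta^++\beta^-)(\alpha^+\beta^+-\alpha^-\beta^-).
\]
Since $\alpha$ and $\beta$ are real, both sides must vanish. This means $\alpha^+=\alpha^-$ and $\beta^+=\pm\beta^-$, which proves (2).

\emph{Step 3: a nonzero example.} Take a real, even, nonzero $g\in C_0^\infty((-1,1))$. For $t>0$ put
\[
g_1=tg',\qquad g_2=\tfrac12(g_1'+g_1^2),\qquad V=g_2^2+(g_1g_2+g_2')'.
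\]
If $y''=g_1y'-g_2y$, then $y'''=g_2y'-(g_1g_2+g_2')y$, and hence $y''''+Vy=0$. The substitution $y=e^{tg/2}w$ turns the second-order equation into
\[
w''+\big(tg''+\tfrac14t^2g'^2\big)w=0 .
\]
Let $w(0)=1$ and $w'(0)=0$. The Pr\"ufer angle of $w$ at $x=1$ is continuous in $t$. By Sturm comparison on an interval where $g'\ne0$, it tends to infinity with $t$. So we can choose $t$ such that $w'(1)=0$ and $w$ has a zero in $(0,1)$.

The corresponding $y$ is even and nonconstant, and it equals a nonzero constant for $|x|\ge1$. Therefore $V\ne0$ and $\ell_+\subset L_0$. A nonzero odd solution of the second-order equation is affine for $\pm x\ge1$, with the same slope on both sides. This slope is nonzero, because the Wronskian with $y$ does not vanish. Thus $\ell_+\subset L_1$, and \eqref{dim} gives $L_0=L_1=\ell_+$.\qed

\appendix
\section{Results quoted in the proofs}
A Calder\'on--Zygmund operator is an $L^2$-bounded operator whose kernel satisfies $|K(x,y)|\lesssim|x-y|^{-1}$ and, for some $\delta>0$ and all $|x-y|\ge2|h|$,
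\[
|K(x+h,y)-K(x,y)|+|K(x,y+h)-K(x,y)|\lesssim|h|^\delta|x-y|^{-1-\delta}.
\]

\begin{theorem}[\cite{Grafakos,Hytonen,LOP,Buckley}]\label{CZ}
Let $T$ be a Calder\'on--Zygmund operator and let $1<p<\infty$. Then $T\in\B(\mathcal H^1,L^1)\cap\B(L^\infty,\BMO)$, and
\begin{gather*}
\|T\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_p}^{\max\{1,1/(p-1)\}},\qquad\|M\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_p}^{1/(p-1)},\\
\|T\|_{L^1(w)\to L^{1,\infty}(w)}\lesssim[w]_{A_1}(1+\log[w]_{A_1}),\qquad\|M\|_{L^1(w)\to L^{1,\infty}(w)}\lesssim[w]_{A_1}.
\end{gather*}
If $w\in A_p$, then $[w^{1-p'}]_{A_{p'}}=[w]_{A_p}^{p'-1}$, and $w\in A_{p/\rho}$ for some $\rho>1$. If $w\in A_1$, then $w^\rho\in A_1$ for some $\rho>1$.
\end{theorem}

\begin{theorem}\label{ODE}
\textup{(1)} \textup{(Levinson; \cite[Chapter 3]{CL}.)} Let $V$ be integrable near $+\infty$ and let $k>0$. Then $Hu=k^nu$ has a basis of solutions $u_\omega$, $\omega^n=1$, with
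\[
u_\omega^{(j)}(x)=e^{i\omega kx}\big((i\omega k)^j+o(1)\big),\qquad x\to+\infty,\quad j<n.
\]
The same holds at $-\infty$.

\textup{(2)} \textup{(Exponential dichotomy; \cite[Lectures 2 and 4]{Coppel}.)} Let $\mathcal A(t)$ be a continuous matrix function on $[0,\infty)$ whose limit at infinity has no eigenvalue on the imaginary axis. The bounded solutions of $\dot y=\mathcal A(t)y$ form a space whose dimension is the number of eigenvalues of the limit with negative real part. On any space of solutions meeting it trivially, $|y(t)|\le C|y(t')|$ for $0\le t\le t'$.
\end{theorem}

\end{document}
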